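\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=15.75cm,textheight=23.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EG}{\mathbf{E}C_2}
\newcommand{\EGt}{\widetilde{\mathbf{E}}C_2}
\newcommand{\BG}{\mathbf{B}C_2}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ts}{\tau_\sigma}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title{The structure of cellular Bredon motives}
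\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic zero, we prove that the integral Bredon motivic cohomology of a smooth $C_2$-variety paved by representations is free. This is the motivic form of Kronholm's freeness theorem. Over an algebraically closed field of characteristic zero and with $\Z/2$ coefficients, we also classify the thick tensor ideals and the invertible objects among finite cellular Bredon motives. In contrast with topology, there are indecomposable objects of arbitrarily large rank.

\paragraph{Mathematics Subject Classification 2020.} Primary: 14F42, 55P91. Secondary: 18G80, 55N91.
\end{abstract}

\tableofcontents

\section{Introduction}

The motive of a smooth variety paved by affine spaces is a sum of Tate motives, because all attaching maps vanish for degree reasons. This argument fails for Bredon motivic cohomology \cite{HVO1}, the motivic cohomology of varieties with an involution. Attaching maps between representation cells need not vanish, even for the projective plane.

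In this paper we show that the motive splits nevertheless, although not according to the given cells. We then determine the global structure of the category generated by the equivariant motivic spheres.

\subsection{Topological and nonequivariant results}

Kronholm \cite{Kro} showed that the $RO(C_2)$-graded cohomology, with $\ul{\Z/2}$-coefficients, of a finite complex of representation cells is free. A complete proof was given by Hogle and May \cite{HM}. An earlier freeness theorem, for even-dimensional cells and Burnside ring coefficients, is due to Ferland and Lewis \cite{FL}.

May \cite{May} described the cohomology of all finite $C_2$-complexes. Dugger, Hazel and May \cite{DHM} then classified the compact $H\ul{\Z/2}$-modules. Their Balmer spectrum has three points and their Picard group is $\Z^2$. Up to suspension, the indecomposable modules are the unit and three sequences of cones.

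For motives without group action, Gallauer \cite{Gal} found that the spectrum of mod $2$ Tate motives over an algebraically closed field of characteristic zero has two points. Balmer and Gallauer \cite{BG} found six points for mod $2$ Artin--Tate motives over the real numbers. Equivariant motivic cell structures are the subject of \cite{Cell}. To our knowledge, neither the freeness problem nor these classification problems have been settled for Bredon motives.

\subsection{Our results}

Write $\sigma$ for the sign representation and $T^V$ for the motivic sphere of a virtual representation $V=b+q\sigma$. A smooth quasi-projective $C_2$-variety is \emph{paved by representations} if it has a finite filtration by invariant closed subsets whose successive differences are isomorphic to linear representations. Split flag varieties, with the involution given by an element of order two in the split maximal torus, are examples.

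\begin{theorem}\label{thm:A}
Let $k$ be a field of characteristic zero and let $X$ be a smooth $C_2$-variety over $k$ which is paved by $n$ representations. There are virtual representations $V_1,\dots,V_n$, unique up to order, and an equivalence of $M\ul{\Z}$-modules
\[
X_+\wedge M\ul{\Z}\simeq\bigoplus_{s=1}^n T^{V_s}\wedge M\ul{\Z}.
\]
In particular, $H^{\star,\star}_{C_2}(X,\ul{A})$ is a free $H^{\star,\star}_{C_2}(k,\ul{A})$-module for every commutative ring $A$.
\end{theorem}

The $V_s$ record the relative position of two filtrations on an $\F$-vector space. These filtrations come from the two halves of the isotropy separation sequence.

For the remaining results, $k$ is algebraically closed of characteristic zero. Let $\cK$ be the thick subcategory of $M\ul{\Z/2}$-modules generated by all the spheres $S^{i+p\sigma,b+q\sigma}$. We call its objects \emph{finite cellular Bredon motives}. The coefficient ring, computed in \cite{HVO2}, contains four distinguished elements $a,\ts,\mu,\xi$. Let $Q$ be the following poset of subsets of $\{a,\ts,\mu,\xi\}$.
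\begin{equation}\label{eqn:Q}
\begin{tikzcd}[column sep=tiny,row sep=small]
&\{a,\ts\}&&\{\ts,\mu\}&&\{\mu,\xi\}&\\
\{a\}\ar[ur,dash]&&\{\ts\}\ar[ul,dash]\ar[ur,dash]&&\{\mu\}\ar[ul,dash]\ar[ur,dash]&&\{\xi\}\ar[ul,dash]\\
&&&\emptyset\ar[ulll,dash]\ar[ul,dash]\ar[ur,dash]\ar[urrr,dash]&&&
\end{tikzcd}
\end{equation}
A subset of $Q$ is \emph{closed} if it is closed upwards.

\begin{theorem}\label{thm:B}
The Balmer spectrum of $\cK$ is $Q$. Thus $\cK$ has exactly $35$ thick tensor ideals, of which eight are prime.
\end{theorem}

\begin{theorem}\label{thm:C}
Every invertible object of $\cK$ is a sphere, and $\mathrm{Pic}(\cK)\cong\Z^4$.
\end{theorem}

Inverting $a,\ts,\mu,\xi$ turns the coefficient ring into a graded field. The dimension over this field defines the \emph{rank} of an object of $\cK$. The indecomposables of \cite{DHM} have rank at most one in the analogous sense. There is no such bound motivically.

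\begin{theorem}\label{thm:D}
For every $m\geq1$, the category $\cK$ contains an indecomposable object of rank $2m$.
\end{theorem}

The proofs compare $\cK$ with equivariant sheaves on a toric variety, and the use of filtrations is modeled on Klyachko's description of toric vector bundles \cite{Kly}. Theorem \ref{thm:B} follows the residue field method of Hopkins and Neeman \cite{Nee1}; see also \cite{DS}. Here the coefficient ring is not Noetherian, only half of its homogeneous primes occur in the spectrum, and one of those that occur is singular.

\medskip
\noindent{\bf Outline.} Section 2 contains preliminaries. Theorem \ref{thm:A} is proved in Section 3 and Theorem \ref{thm:B} in Section 4. The last section treats invertible and indecomposable objects.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[$\cdot$] The base field $k$ always has characteristic zero.
\item[$\cdot$] A degree is a $4$-tuple $d=(i+p\sigma,b+q\sigma)$, and $\Sigma^d$ is suspension by $S^{i+p\sigma,b+q\sigma}$. We write $d+1$ for $d+(1,0)$. The sphere $T^V$ has degree $(2V,V)$.
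\item[$\cdot$] All elements, ideals and bases of graded objects are homogeneous.
\end{itemize}

\section{Preliminaries}

\subsection{Cellular modules}

Let $A$ be $\Z$ or $\Z/2$. Bredon motivic cohomology is represented by a commutative ring spectrum $M\ul{A}$ in $\mathrm{SH}^{C_2}(k)$, see \cite{HVO1}. We write $\otimes$ for the tensor product of $M\ul{A}$-modules and $\one$ for its unit.

Let $\cT$ be the localizing subcategory generated by the compact invertible objects $\Sigma^d\one$. Put $\pi^dX=[\one,\Sigma^dX]$. Then $\pi^\star X$ is a module over $\pi^\star\one=H^{\star,\star}_{C_2}(k,\ul{A})$, and $\pi^\star$ detects equivalences in $\cT$.

For $x\in\pi^\star\one$, write $X/x$ for the cone of $x:\Sigma^{-|x|}X\to X$ and $X[x^{-1}]$ for the mapping telescope. If $A=\Z$, we do this only for $x$ in a degree $(2V,V)$. In all cases $x$ is then central by \cite[Proposition 3.24]{HVO1}, and $\pi^\star(X[x^{-1}])=(\pi^\star X)[x^{-1}]$.

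\begin{lemma}\label{lem:MV}
Let $X\in\cT$.
\begin{enumerate}
\item If $X/x=0$ and $X[x^{-1}]=0$, then $X=0$.
\item If $\one/x\otimes\one/y=0$, then $X$ is the homotopy pullback of
\[
X[x^{-1}]\to X[(xy)^{-1}]\leftarrow X[y^{-1}].
\]
In particular, two classes in $\pi^dX[x^{-1}]$ and $\pi^dX[y^{-1}]$ which agree in $\pi^dX[(xy)^{-1}]$ come from a common class in $\pi^dX$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X/x=0$, then $X\simeq X[x^{-1}]$. This gives (1). The fiber of $X\to X[x^{-1}]$ is built from suspensions of $X/x$. In (2), the element $y$ therefore acts invertibly on this fiber, which is the assertion.
\end{proof}

\subsection{Isotropy separation}

Let $\EG=\operatorname{colim}_n(\A(n\sigma)\setminus0)$ and $\BG=\EG/C_2$. Consider the cofiber sequence
\begin{equation}\label{eqn:iso}
\mathbf{E}C_{2+}\to S^0\to\EGt.
\end{equation}
We need the following facts from \cite{HVO1}; see also \cite[Section 2]{HVO2}.
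\begin{itemize}
\item[$\cdot$] In integer bidegrees, the Bredon motivic cohomology of $k$ and of $\EG$ is the motivic cohomology of $k$ and of $\BG$, respectively.
\item[$\cdot$] The ring $H^{\star,\star}_{C_2}(\EG,\ul A)$ has a unit $\xi$ of degree $(-2+2\sigma,-1+\sigma)$ \cite[Theorem 5.4]{HVO1}.
\item[$\cdot$] The maps $S^0\to S^\sigma$ and $S^0\to T^\sigma$ become equivalences after smashing with $\EGt$ \cite[Proposition 2.9]{HVO1}.
\end{itemize}

Let $a\in\pi^{\sigma,0}\one$ and $e\in\pi^{2\sigma,\sigma}\one$ be the classes of these last two maps. They act invertibly on $\rH^{\star,\star}_{C_2}(\EGt)$. Since $\BG$ has a rational point, \eqref{eqn:iso} gives short exact sequences
\begin{equation}\label{eqn:ses}
0\to H^{i,b}(k)\to H^{i,b}(\BG)\xrightarrow{\ \partial\ }\rH^{i+1,b}_{C_2}(\EGt)\to0.
\end{equation}
As in \cite[Section 2.4]{HVO2}, it follows that $\rH^{\star,b+q\sigma}_{C_2}(\EGt)=0$ for $b\leq0$. Hence
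\begin{equation}\label{eqn:borel}
H^{\star,b+q\sigma}_{C_2}(k)\cong H^{\star,b+q\sigma}_{C_2}(\EG)\qquad\text{for }b\leq0.
\end{equation}
In particular, $\xi$ lifts uniquely to $\pi^\star\one$.

Recall from \cite{Tot} that $\bigoplus_jH^{2j,j}(\BG,\Z)=\Z[c]/(2c)$, with $|c|=(2,1)$. Also $H^{2j+1,j}(\BG,\Z)=0$, as for any smooth variety. By \eqref{eqn:ses}, the cohomology of $\EGt$ is nonzero, and so $a$ and $e$ are nonzero. By \eqref{eqn:borel}, the image of $e$ in the cohomology of $\EG$ must then be $\xi c$.

\begin{lemma}\label{lem:cover}
We have $\one/e\otimes\one/\xi=0$.
\end{lemma}
\begin{proof}
The cofiber sequence $(\A(\sigma)\setminus0)_+\to S^0\to T^\sigma$ identifies $\one/e$ with the function spectrum from $(\A(\sigma)\setminus0)_+$ to $M\ul A$. Thus $\pi^\star(\one/e)=H^{\star,\star}_{C_2}(\A(\sigma)\setminus0)$. This is an algebra over the cohomology of $\EG$, so $\xi$ acts invertibly on it.
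\end{proof}

\section{The freeness theorem}

In this section $A=\Z$, and we write $T^V$ also for the module $T^V\wedge M\ul\Z$. For $X\in\cT$ put
\[
\Gamma^i(X)=\bigoplus_{V\in\Z\oplus\Z\sigma}\pi^{2V+i,V}X,\qquad\Gamma(X)=\Gamma^0(X).
\]
These groups are graded by $V$. The degrees $-1+\sigma$ of $\xi$ and $\sigma$ of $e$ form a basis of the grading group.

\begin{proposition}\label{prop:charts}
We have $\Gamma^1(\one)[\xi^{-1}]=\Gamma^1(\one)[e^{-1}]=0$, and
\[
\Gamma(\one)[\xi^{-1}]=\Z[\xi^{\pm1},e]/(2e),\qquad\Gamma(\one)[e^{-1}]=\F[\xi,e^{\pm1}].
\]
\end{proposition}
\begin{proof}
Let $V=b+q\sigma$. Multiplication by $\xi$ lowers $b$. By \eqref{eqn:borel}, inverting $\xi$ therefore gives the cohomology of $\EG$. By periodicity,
\[
H^{2V+i,V}_{C_2}(\EG)\cong H^{2(b+q)+i,\,b+q}(\BG).
\]
This proves both statements about $\xi$.

Multiplication by $e$ fixes $b$ and raises $q$, so for the statements about $e$ we may assume $q\geq0$. The boundary map
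\[
\partial:H^{2V+i,V}_{C_2}(\EG)\to\rH^{2V+i+1,V}_{C_2}(\EGt)
\]
is surjective for $q=0$ by \eqref{eqn:ses}. It commutes with $e$, which is invertible on the target. Hence it is surjective for all $q\geq0$ and all $i$, and $\pi^{2V+i,V}\one$ is its kernel.

For $i=1$ the source of $\partial$ is zero. Suppose $i=0$. If $b\geq1$, the source is $\Z/2$, generated by $e^qc^b$. We have $\partial(e^qc^b)=e^q\partial(c^b)\neq0$, because $H^{2b,b}(k)=0$. So the kernel is zero. If $b\leq0$, the target is zero, and for $q>-b$ the kernel is $\Z/2$, generated by $\xi^{-b}e^{b+q}$. Passing to the colimit over $q$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:free}
Suppose $X\in\cT$ is an iterated extension of $T^{N_1},\dots,T^{N_n}$, in any order. Then $X\simeq\bigoplus_sT^{V_s}$ for virtual representations $V_1,\dots,V_n$, which are unique up to order. The lists $(\dim V_s)$ and $(\dim N_s)$ agree up to a permutation, and so do the lists $(\dim V_s^{C_2})$ and $(\dim N_s^{C_2})$.
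\end{theorem}
\begin{proof}
Let $x$ be $\xi$ or $e$. By induction on $n$ and the vanishing of $\Gamma^1(\one)[x^{-1}]$, all attaching maps vanish once $x$ is inverted. Thus
\begin{equation}\label{eqn:local}
X[x^{-1}]\simeq\bigoplus_sT^{N_s}[x^{-1}].
\end{equation}
It follows that $\Gamma(X)[(\xi e)^{-1}]=W\otimes\F[\xi^{\pm1},e^{\pm1}]$, where the degree zero part $W$ is an $\F$-vector space of dimension $n$.

This module contains two lattices. The first is $L'=\Gamma(X)[\xi^{-1}]/2$, which is free over $\F[\xi^{\pm1},e]$. The second is $L''=\Gamma(X)[e^{-1}]$, which is free over $\F[\xi,e^{\pm1}]$. They are determined by the finite decreasing filtrations
\[
F^jW=\{w\in W: e^{-j}w\in L'\},\qquad G^iW=\{w\in W:\xi^{-i}w\in L''\}.
\]
Any two finite filtrations of a vector space have a common adapted basis. Choose such a basis $w_1,\dots,w_n$, and let $j_s$ and $i_s$ be maximal with $w_s\in F^{j_s}W\cap G^{i_s}W$. Then the elements
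\[
g_s=\xi^{-i_s}e^{-j_s}w_s
\]
form a basis of $L'$ and also a basis of $L''$. Let $-V_s$ be the degree of $g_s$.

Next we lift the $g_s$ to a basis of $\Gamma(X)[\xi^{-1}]$. Compare them with the basis of $L'$ given by \eqref{eqn:local}. After rescaling by powers of $\xi$, the change of basis matrix is block triangular with respect to the dimension of the degree, and its diagonal blocks are invertible matrices over $\F$. The map $GL_l(\Z)\to GL_l(\F)$ is surjective for each $l$. So the whole matrix lifts to an invertible graded matrix over $\Z[\xi^{\pm1},e]/(2e)$, as required.

By Lemmas \ref{lem:cover} and \ref{lem:MV}(2), the lift of $g_s$ and the element $g_s\in L''$ come from a common class in $\Gamma(X)$. These classes define a map
\[
\phi:\bigoplus_sT^{V_s}\to X.
\]
In terms of \eqref{eqn:local}, the map $\phi[x^{-1}]$ is an invertible matrix over $\Gamma(\one)[x^{-1}]$. It is therefore an equivalence for $x=\xi$ and for $x=e$. By Lemma \ref{lem:MV}(2), $\phi$ is an equivalence.

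In any splitting of $X$, the multiplicity of $T^V$ with $V=i(-1+\sigma)+j\sigma$ equals $\dim\mathrm{gr}^i_G\,\mathrm{gr}^j_FW$. This gives uniqueness. Finally, the degrees of a basis of $L'$ are determined modulo $-1+\sigma$, and those of a basis of $L''$ are determined modulo $\sigma$. The last assertion now follows from \eqref{eqn:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Remove the cells one at a time, beginning with a closed one. By equivariant homotopy purity \cite{Hoy}, $X_+$ is an iterated extension of the Thom spaces of the normal bundles of the cells.

Scalar multiplication contracts a cell equivariantly to its origin. By homotopy invariance, the corresponding Thom spectrum is $T^N$, where $N$ is the fiber of the normal bundle at the origin. Now apply Theorem \ref{thm:free}. The statement about cohomology follows by mapping into the $M\ul\Z$-module $M\ul A$.
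\end{proof}

Smashing the splitting with another spectrum gives a K\"unneth formula.

\begin{corollary}
For $X$ as in Theorem \ref{thm:A} and any $Y\in\mathrm{SH}^{C_2}(k)$,
\[
\rH^{\star,\star}_{C_2}(X_+\wedge Y,\ul A)\cong H^{\star,\star}_{C_2}(X,\ul A)\otimes_{H^{\star,\star}_{C_2}(k,\ul A)}\rH^{\star,\star}_{C_2}(Y,\ul A).
\]
\end{corollary}

\begin{example}
The $V_s$ can differ from the $N_s$. The filtration $\PP(\sigma)\subset\PP(1+\sigma)\subset\PP(1+2\sigma)$ has quotients $T^0,T^\sigma,T^{1+\sigma}$. Its attaching maps vanish by \eqref{eqn:borel}, so these are the summands. The filtration $\PP(\sigma)\subset\PP(2\sigma)\subset\PP(1+2\sigma)$ has quotients $T^0,T^1,T^{2\sigma}$. By uniqueness, this second filtration does not split.
\end{example}

\section{Thick tensor ideals}

From now on $k$ is algebraically closed and $A=\Z/2$. Thus $\cK$ is the category of compact objects of $\cT$. We write $\HH=\pi^\star\one$, which is a commutative ring.

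\subsection{The coefficient ring}

The topological Bredon cohomology of a point is $\mathbb M=\F[a,u]\oplus\mathrm{NC}$, where $|a|=\sigma$ and $|u|=-1+\sigma$. The ideal $\mathrm{NC}$ lies in degrees $i+p\sigma$ with $i\geq2$. Each of its elements is killed by a power of $a$ and by a power of $u$. We use the following result of Heller, Voineagu and {\O}stv{\ae}r.

\begin{theorem}[{\cite[Sections 4 and 5]{HVO2}}]\label{thm:ring}
There is a decomposition
\[
\HH=\mathbb M[\xi,\ts,\mu]/(\xi\mu-u^2)\oplus B,
\]
where $\mathbb M$ is the part of weight zero, $|\ts|=(0,\sigma)$ and $|\mu|=(0,1-\sigma)$. The first summand is the subring of weights $b+q\sigma$ with $b+q\geq0$. Each element of $B$ is killed by a power of $\xi$, and is carried by a power of $\ts$ into the ideal generated by $\mathrm{NC}$.
\end{theorem}

The groups containing $a$, $\xi$ and $e$ have order two. So the notation agrees with that of Section 2, and $e=a^2\ts$.

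For $S\subseteq\{a,\ts,\mu,\xi\}$, let $X_S$ denote the result of inverting on $X$ those of the four elements which are \emph{not} in $S$. Theorem \ref{thm:ring} gives
\begin{equation}\label{eqn:three}
\begin{aligned}
\HH_{\{a,\ts\}}&=\HH[u^{-1}]=\F[u^{\pm1},\xi^{\pm1}][a,\ts],\\
\HH_{\{\ts,\mu\}}&=\HH[(a\xi)^{-1}]=\F[a^{\pm1},\xi^{\pm1}][\ts,u],\\
\HH_{\{\mu,\xi\}}&=\HH[(a\ts)^{-1}]=\F[a^{\pm1},\ts^{\pm1}][u,\mu,\xi]/(\xi\mu-u^2).
\end{aligned}
\end{equation}
The degrees of $a,u,\ts,\xi$ form a basis of $\Z^4$. Hence $\HH_\emptyset$ has exactly one nonzero element in each degree.

For $S\in Q$, the ring $\HH_S$ is a localization of one of the rings \eqref{eqn:three}. It is a Noetherian graded local subring of $\HH_\emptyset$, and its maximal ideal contains $S$. If $S\neq\{\mu,\xi\}$, this maximal ideal is generated by a regular sequence, obtained from $S$ by replacing $\mu$ or $\xi$ with $u$. We call the members of this sequence the \emph{parameters} at $S$.

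\begin{lemma}\label{lem:cones}
\
\begin{enumerate}
\item We have $\one/a\otimes\one/u=0$.
\item If $x$ is $a$, $u$ or $\ts$, then multiplication by $x$ is null on $\one/x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cofiber sequence $C_{2+}\to S^0\to S^\sigma$ identifies $\one/a$ with the function spectrum from $C_{2+}$ to $M\ul{\Z/2}$. An element of $\HH$ acts on it through the underlying nonequivariant class. Since $u\notin a\HH$, the underlying class of $u$ is the nonzero element of $H^{0,0}(k,\Z/2)$, which is a unit. This proves (1).

Multiplication by $x$ vanishes on the bottom cell of $\one/x$. It therefore factors through an element of the middle group in the exact sequence
\[
\HH^{|x|-1}\xrightarrow{x}\HH^{2|x|-1}\to\pi^{2|x|-1}(\one/x)\to\HH^{|x|}\xrightarrow{x}\HH^{2|x|}.
\]
The last map is injective, because $\HH^{|x|}=\F\{x\}$ and $x^2\neq0$. The group $\HH^{2|x|-1}$ is generated by $au$ if $x=a$, and it is zero if $x=u$ or $x=\ts$. So the first map is surjective, and the middle group vanishes.
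\end{proof}

\subsection{Residue objects}

For any $S\subseteq\{a,\ts,\mu,\xi\}$ put $K_S=\one_S\otimes\bigotimes_{x\in S}\one/x$.

\begin{proposition}\label{prop:residue}
For each $S\in Q$ there is an object $\kappa_S\in\cT$ such that $\pi^\star\kappa_S$ is the graded residue field of $\HH_S$, and
\begin{enumerate}
\item for every $X\in\cT$, the object $X\otimes\kappa_S$ is a sum of suspensions of $\kappa_S$;
\item $K_S$ is a finite iterated extension of suspensions of $\kappa_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $S\neq\{\mu,\xi\}$. Let $\kappa_S$ be the tensor product of $\one_S$ with the cones of the parameters at $S$. Since the parameters form a regular sequence, $\pi^\star\kappa_S$ is the residue field. If $\mu$ or $\xi$ belongs to $S$, then it is a unit multiple of $u^2$ in $\HH_S$. This gives (2).

For (1), put $Z=X\otimes\kappa_S$. By Lemma \ref{lem:cones}(2), each parameter is null on $Z$. Hence $\pi^\star Z$ is a graded vector space over the residue field, and the map $Z\to Z\otimes\kappa_S$ has a retraction. Using the retraction, any class $\one\to\Sigma^dZ$ extends over $\kappa_S$. A basis of $\pi^\star Z$ then gives an equivalence from a sum of suspensions of $\kappa_S$ to $Z$.

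Now let $S=\{\mu,\xi\}$. For $d=(i+p\sigma,b+q\sigma)$ put $\delta(d)=b-i$. Then $\delta$ is $0$ on the degrees of $a$ and $\ts$, and it is $1$ on the degrees of $u$, $\mu$ and $\xi$. So $\HH_S$ vanishes in degrees with $\delta<0$, and its part with $\delta=0$ is the graded field $F=\F[a^{\pm1},\ts^{\pm1}]$.

The objects $\Sigma^d\one_S$ with $\delta(d)=0$ are compact generators of the cellular $\one_S$-modules. They are closed under $\otimes$, and the mapping spectra between them are connective. They therefore generate a $t$-structure compatible with $\otimes$, in which the $n$th homotopy object of $X$ is given by the groups $\pi^dX$ with $\delta(d)=n$.

Let $\kappa_S$ be the $0$-truncation of $\one_S$. It is a commutative algebra with $\pi^\star\kappa_S=F$. Its cellular modules are therefore free, which gives (1). The sequence $\mu,\xi$ is regular on $\HH_S$, so $\pi^\star K_S=F[u]/(u^2)$. Thus $K_S$ has two Postnikov layers. Each is a $\kappa_S$-module which is free of rank one, and this gives (2).
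\end{proof}

\begin{proposition}\label{prop:detect}
If $Z\in\cT$ and $Z\otimes\kappa_S=0$ for all $S\in Q$, then $Z=0$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:MV}(1) to $a,\ts,\mu,\xi$ in turn. It then suffices to show that $Z\otimes K_S=0$ for all sixteen subsets $S$. For $S\in Q$ this follows from Proposition \ref{prop:residue}(2).

Any other subset contains $\{a,\mu\}$, $\{a,\xi\}$ or $\{\ts,\xi\}$. The element $\xi\mu=u^2$ is invertible on $\one/a$ by Lemma \ref{lem:cones}(1), and the element $a^2\ts=e$ is invertible on $\one/\xi$ by Lemma \ref{lem:cover}. Hence $K_S=0$ for these subsets.
\end{proof}

\subsection{The classification}

For $X\in\cK$ define $\supp X=\{S\in Q: X\otimes\kappa_S\neq0\}$. By Proposition \ref{prop:residue}(1),
\[
\supp(X\otimes Y)=\supp X\cap\supp Y.
\]

\begin{lemma}\label{lem:supp}
For $X\in\cK$ and $S\in Q$, we have $S\in\supp X$ if and only if $X_S\neq0$. The supports of objects of $\cK$ are exactly the closed subsets of $Q$.
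\end{lemma}
\begin{proof}
The module $\pi^\star X_S$ is finitely generated over the Noetherian graded local ring $\HH_S$. By Nakayama's lemma, $X_S\neq0$ implies $(X/x)_S\neq0$ for each $x\in S$. Iterating, we find $X\otimes K_S\neq0$, and so $X\otimes\kappa_S\neq0$. The converse is clear.

If $S\subseteq S'$, then $X_S$ is a localization of $X_{S'}$. So supports are closed. The same use of Nakayama's lemma shows that $\bigotimes_{x\in S}\one/x$ has support $\{S'\in Q:S'\supseteq S\}$. Direct sums of these objects realize all closed subsets.
\end{proof}

\begin{proposition}\label{prop:thick}
If $X,Y\in\cK$ and $\supp X\subseteq\supp Y$, then $X$ lies in the thick tensor ideal generated by $Y$.
\end{proposition}
\begin{proof}
Let $L$ be the finite localization of $\cT$ whose kernel is generated by the objects $\Sigma^dY$. This kernel is a tensor ideal, and $L\simeq L\one\otimes(-)$.

We claim that $LX\otimes\kappa_S=0$ for every $S\in Q$. If $S\notin\supp Y$, then $X\otimes\kappa_S=0$. If $S\in\supp Y$, then a suspension of $\kappa_S$ is a summand of $Y\otimes\kappa_S$, and so $L\kappa_S=0$. This proves the claim.

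By Proposition \ref{prop:detect}, $LX=0$. Since $X$ is compact, it lies in the thick subcategory generated by the $\Sigma^dY$, see \cite{Nee2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $Q$ is finite, every thick tensor ideal contains an object whose support contains the supports of all its other objects. By Lemma \ref{lem:supp} and Proposition \ref{prop:thick}, taking supports is therefore a bijection from thick tensor ideals to closed subsets of $Q$. By \cite[Theorem 5.2]{Bal}, such a classifying support datum is homeomorphic to the Balmer spectrum.

It remains to count. The only closed subset containing $\emptyset$ is $Q$. Any other closed subset consists of a set of maximal elements of \eqref{eqn:Q}, together with some singletons all of whose upper neighbors belong to that set. The eight possible sets of maximal elements contribute
\[
1+(2+1+2)+(4+4+4)+16=34.
\]
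So there are $35$ closed subsets in all.
\end{proof}

\section{Invertible and indecomposable objects}

We first treat invertible objects locally.

\begin{lemma}\label{lem:localpic}
If $X\in\cK$ is invertible and $S$ is maximal in $Q$, then $\pi^\star X_S$ is a free $\HH_S$-module of rank one.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:residue}(1), the number of summands of $X\otimes\kappa_S$ is multiplicative in $X$. So it equals one.

Suppose $S\neq\{\mu,\xi\}$, and let $x,y$ be the parameters at $S$. By Lemma \ref{lem:cones}(2), $\pi^\star(X_S/x)$ is a finitely generated module over the graded discrete valuation ring $\HH_S/x$. A free cyclic summand contributes one to the dimension of $\pi^\star(X\otimes\kappa_S)$, and a torsion cyclic summand contributes two. So this module is free of rank one, and its submodule $(\pi^\star X_S)/x$ is cyclic. By Nakayama's lemma, $\pi^\star X_S$ is cyclic. Its annihilator is zero, because $X_\emptyset\neq0$.

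Suppose $S=\{\mu,\xi\}$. The object $X_S$ is bounded below for the $t$-structure used in Proposition \ref{prop:residue}. Its lowest nonzero homotopy object agrees with that of $X\otimes\kappa_S$. So the generator of $\pi^\star(X\otimes\kappa_S)$ lifts to $\pi^\star X_S$. After multiplication by a unit of $\HH_S$, it comes from a map $\Sigma^{-d}\one\to X$. The cone $C$ of this map satisfies $C\otimes\kappa_S=0$, and hence $C_S=0$ by Lemma \ref{lem:supp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be invertible. Choose generators of $\pi^\star X$ over the three rings \eqref{eqn:three}, in that order, and let $d_1,d_2,d_3$ be their degrees. We use coordinates with respect to the basis $|a|,|u|,|\ts|,|\xi|$.

The first two generators differ by a unit of $\HH_{\{\ts\}}$, so $d_1$ and $d_2$ have the same $\ts$-coordinate. The last two differ by a unit of $\HH_{\{\mu\}}$, so $d_2$ and $d_3$ have the same $u$-coordinate. Let $d$ have the $a$- and $\ts$-coordinates of $d_1$, and the $u$- and $\xi$-coordinates of $d_3$. After multiplying by units, we may assume that all three generators have degree $d$.

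Over each of the rings $\HH_S$, a free module of rank one has at most one nonzero element in each degree. So the generators agree in all common localizations. By Lemmas \ref{lem:cover} and \ref{lem:MV}(2), the last two come from a class in $\pi^dX[a^{-1}]$. By Lemmas \ref{lem:cones}(1) and \ref{lem:MV}(2), this class and the first generator come from a class in $\pi^dX$.

The resulting map $\Sigma^{-d}\one\to X$ is an equivalence at every $S\in Q$. By Proposition \ref{prop:detect}, it is an equivalence. Finally, a unit of $\HH$ is a unit in all three rings \eqref{eqn:three}, and so has degree zero. Thus distinct spheres are inequivalent.
\end{proof}

Theorem \ref{thm:free} rests on the fact that two filtrations split simultaneously. In $\cK$ there are four filtrations, one for each singleton in $Q$. This allows us to import indecomposables from the four subspace problem \cite{GP}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
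Let $J$ be the nilpotent Jordan block of size $m$ over $\F$, and let $W=\F^m\oplus\F^m$. Consider the subspaces
\[
W_a=\F^m\oplus0,\quad W_{\ts}=0\oplus\F^m,\quad W_\mu=\{(v,v)\},\quad W_\xi=\{(v,Jv)\}.
\]
Let $N$ be the kernel of the sum map $\bigoplus_xW_x\to W$. Define $X\in\cK$ by the cofiber sequence
\[
N\otimes\one\longrightarrow\bigoplus_xW_x\otimes\Sigma^{|x|}\one\longrightarrow X,
\]
where the $x$-component of the first map is $x$ times the projection $N\to W_x$.

For $S\in Q$, the subspaces $W_x$ with $x\in S$ are linearly independent. For $S=\{\mu,\xi\}$ this holds because $J-1$ is invertible. Hence $N\to\bigoplus_{x\notin S}W_x$ is injective, and the first map of the cofiber sequence is split injective at $S$. So $\pi^\star X_S$ is free of rank $2m$.

We have $\pi^\star X_\emptyset=W\otimes\HH_\emptyset$, and the submodule $\pi^\star X_{\{x\}}$ is generated by $W$ and $x^{-1}W_x$. Since $x$ is not a unit of $\HH_{\{x\}}$,
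\[
W_x=\{w\in W:x^{-1}w\in\pi^\star X_{\{x\}}\}.
\]
An endomorphism of $X$ therefore induces an endomorphism of $W$ which preserves all four subspaces. Such an endomorphism has the form $f\oplus f$, where $f$ commutes with $J$. The ring of these $f$ is the local ring $\F[J]$.

Consequently, if $X\simeq X'\oplus X''$, then one of the summands, say $X'$, satisfies $X'_\emptyset=0$. For each $S\in Q$, the module $\pi^\star X'_S$ is then a torsion submodule of a free module, and so it vanishes. By Proposition \ref{prop:detect}, $X'=0$.
\end{proof}

\end{document}
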